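\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\pidown}{\pi_\downarrow}
\newcommand{\Pge}{\Phi_{\ge -1}}
\newcommand{\F}{\mathcal F}

\begin{document}

\title{Cambrian fans by a change of coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $c$ be a Coxeter element of a finite Coxeter group. Reading and Speyer proved that the $c$-Cambrian fan is simplicial, and that the map $\cl_c$ from $c$-sortable elements to $c$-clusters induces a combinatorial isomorphism with the $c$-cluster fan. We give a short proof from the definitions. A triangular, piecewise linear change of coordinates turns the recursion satisfied by $\cl_c$ into the recursion that defines the Cambrian classes, and one induction then compares the two fans. The argument uses no lattice theory, no enumeration and no classification. It also shows that both collections of cones are fans and that $\cl_c$ is a bijection.
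\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}

Two of the families counted by the Catalan number of a finite Coxeter group $W$ come with a polyhedral fan. The first is the family of \emph{clusters}, introduced by Fomin and Zelevinsky \cite{FZ} and defined for an arbitrary Coxeter element $c$ in \cite{MRZ,sortable}. These are sets of roots, and they span the maximal cones of the \emph{$c$-cluster fan}. The second is Reading's family of \emph{$c$-sortable elements} \cite{sortable}. These index the maximal cones of the \emph{$c$-Cambrian fan} $\F_c$, which is obtained by merging chambers of the reflection arrangement. Reading defined a map $\cl_c$ from sortable elements to clusters, and Reading and Speyer \cite[Theorem~1.1]{fans} showed that it matches the two fans face for face.

\begin{theorem}\label{main}
For every finite Coxeter group $W$ and every Coxeter element $c$ of $W$, the fan $\F_c$ is simplicial, and $\cl_c$ induces a combinatorial isomorphism between $\F_c$ and the $c$-cluster fan.
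\end{theorem}

Concretely, the claim is that some homeomorphism of the ambient space is linear on each cone of the cluster fan and carries the cone spanned by $\cl_c(v)$ onto the Cambrian cone of $v$, for every $c$-sortable element $v$. The purpose of this paper is to prove this using only textbook facts about Coxeter groups.

The proof in \cite{fans} first locates the rays of $\F_c$, labels them by roots, and follows the labels as $c$ changes. This requires the bijections from sortable elements to clusters and to noncrossing partitions \cite{sortable}, the theorems that sortable elements form a sublattice and a quotient lattice of the weak order \cite{sortcamb}, and the theory of fans attached to lattice congruences. A later route goes through the walls of $\F_c$. The Cambrian cones are described by inequalities in \cite[Theorem~6.3]{infinite}, the dual basis to these inequalities is computed from $\cl_c(v)$ in \cite[Section~5]{frameworks}, and the bijection of \cite{sortable} completes the argument. A third route, due to Pilaud and Stump \cite{PS}, realizes $\F_c$ as the normal fan of a brick polytope and uses the description of clusters by subword complexes \cite{CLS}.

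We identify neither the rays nor the walls in advance. Instead we write down a homeomorphism $\nu_c$ of the whole space and check three identities for it (Lemma~\ref{key}). For $s$ the first letter of $c$, they say that the two branches of the recursion for Cambrian classes correspond under $\nu_c$ to the two signs of the coefficient of the simple root $\alpha_s$. It follows by induction that $\nu_c^{-1}$ takes each chamber into the expected cluster cone (Proposition~\ref{chamber}). The chambers cover the space and the cluster cones do not overlap, so the theorem follows.

The map $\nu_c$ is not new. It was defined on roots in \cite{frameworks}, where it converts denominator vectors to $\mathbf g$-vectors, and the fact that $\nu_c(\cl_c(v))$ spans the Cambrian cone of $v$ is due to that paper. Reading and Stella \cite{affine} use it as a piecewise linear homeomorphism. On positive roots it inverts the linear map $c^{-1}-1$ used in \cite{Stella,YZ}, and a related linear map appears for bipartite $c$ in \cite{BW}. The division of our induction into two cases follows \cite[Proposition~7.1]{fans}. What we contribute is the observation that, when $\nu_c$ is applied to arbitrary vectors from the start, this induction needs none of the structure theory listed above. Other borrowed arguments are credited where they occur, and all of them are written out.

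Sections~\ref{sort sec} and~\ref{cluster sec} give the definitions and their immediate consequences. Section~\ref{nu sec} introduces $\nu_c$, and Section~\ref{proof sec} proves Theorem~\ref{main}. In Section~\ref{bip sec} we read off the linear isomorphism that exists when $c$ is bipartite.

\section{Sortable elements and Cambrian fans}\label{sort sec}

In this section we fix notation and define $\F_c$. The facts about Coxeter groups that we use without proof can be found in \cite{BB,Humphreys}.

Let $W$ have simple generators $S$, with $|S|=n$, and let it act on the Euclidean space $V$ with basis the simple roots $\alpha_s$. Root lengths play no role in Theorem~\ref{main}, so we normalize every root to have $\br{\alpha,\alpha}=2$. Thus $sy=y-\br{y,\alpha_s}\alpha_s$. The basis dual to the simple roots is written $\{\omega_s\}$, and it spans the dominant chamber $D$. The chambers $wD$, for $w\in W$, cover $V$.

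We write $u\le w$ if a reduced word for $u$ is a prefix of a reduced word for $w$. For $s\in S$, the function $\br{\,\cdot\,,\alpha_s}$ is nonpositive on $wD$ if $s\le w$ and nonnegative on $wD$ otherwise.

Let $W_{\br s}$ be the subgroup generated by $S\setminus\{s\}$. It acts on the span $V_{\br s}$ of the simple roots other than $\alpha_s$, with dominant chamber $D_{\br s}$. For $w\in W$, let $w_{\br s}\le w$ be the element of $W_{\br s}$ whose inversions are the inversions of $w$ lying in $W_{\br s}$. The orthogonal projection $P_s:V\to V_{\br s}$ preserves inner products with the roots of $W_{\br s}$, so
\begin{equation}\label{proj}
P_s(wD)\subseteq w_{\br s}D_{\br s}.
\end{equation}

Fix a word $s_1s_2\cdots s_n$ for the Coxeter element $c$. \emph{From now on, $s$ denotes its first letter $s_1$.} We use the word $s_2\cdots s_ns_1$ for the Coxeter element $scs$ of $W$, and the word $s_2\cdots s_n$ for the Coxeter element $sc$ of $W_{\br s}$. Unless we say otherwise, induction is on the rank and then on length, for all Coxeter elements at once. The case of rank zero is always trivial.

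The \emph{$c$-sorting word} of $v\in W$ is the lexicographically leftmost subword of $c^\infty=ccc\cdots$ that is a reduced word for $v$. The element $v$ is \emph{$c$-sortable} if this subword never uses a generator after skipping an earlier occurrence of that generator. The two lemmas below are due to Reading \cite{sortable,sortcamb}.

\begin{lemma}\label{sort}
Let $v\in W$.
\begin{enumerate}
\item[(i)] If $s\le v$, then $v$ is $c$-sortable if and only if $sv$ is $scs$-sortable. The $c$-sorting word of $v$ is $s$ followed by the $scs$-sorting word of $sv$.
\item[(ii)] If $s\not\le v$, then $v$ is $c$-sortable if and only if it is an $sc$-sortable element of $W_{\br s}$. In that case its $c$-sorting and $sc$-sorting words agree.
\end{enumerate}
\end{lemma}

\begin{proof}
The sorting word uses the first letter of $c^\infty$ exactly when $s\le v$. Deleting that letter from $c^\infty$ leaves $(scs)^\infty$, which gives (i). If the letter is skipped, then sortability forces $v\in W_{\br s}$. No reduced word for an element of $W_{\br s}$ contains $s$, and deleting every $s$ from $c^\infty$ leaves $(sc)^\infty$. This gives (ii).
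\end{proof}

As in \cite[Section~3]{fans}, define $\pidown^c:W\to W$ by $\pidown^c(1)=1$ and
\[
\pidown^c(w)=\begin{cases}
s\cdot\pidown^{scs}(sw)&\text{if }s\le w,\\
\pidown^{sc}(w_{\br s})&\text{if }s\not\le w.
\end{cases}
\]

\begin{lemma}\label{pi}
The element $\pidown^c(w)$ is $c$-sortable and satisfies $\pidown^c(w)\le w$. It lies above $s$ if and only if $w$ does. If $w$ is $c$-sortable, then $\pidown^c(w)=w$.
\end{lemma}

\begin{proof}
Use induction. If $s\not\le w$, then $\pidown^c(w)$ is an $sc$-sortable element below $w_{\br s}\le w$, and Lemma~\ref{sort}(ii) applies. If $s\le w$, then $u=\pidown^{scs}(sw)$ is $scs$-sortable and $u\le sw$. Extending a reduced word for $u$ to one for $sw$ and prefixing $s$ shows that $s\le su\le w$, and Lemma~\ref{sort}(i) applies. Finally, if $w$ is sortable, then Lemma~\ref{sort} shows that the recursion passes to the sortable element $sw$ or $w_{\br s}=w$, which is fixed by induction.
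\end{proof}

The fibers of $\pidown^c$ are the \emph{$c$-Cambrian classes}. For $c$-sortable $v$, put
\[
K_c(v)=\bigcup_{\pidown^c(w)=v}wD.
\]
The \emph{$c$-Cambrian fan} $\F_c$ consists of the sets $K_c(v)$ and their faces. We do not assume that these sets are convex, or that they form a fan.

\section{The cluster complex}\label{cluster sec}

In this section we define clusters and the map $\cl_c$, and we show that cluster cones do not overlap.

Write $[x:r]$ for the coefficient of $\alpha_r$ in $x\in V$. Put $[x:r]_+=\max([x:r],0)$ and $x^+=\sum_r[x:r]_+\,\alpha_r$. An \emph{orthant} is a closed cone on which each coordinate $[x:r]$ has a fixed weak sign. The nonnegative span of a set $F$ is written $\Cone(F)$.

The set $\Pge$ of \emph{almost positive roots} consists of the positive roots and the negatives of the simple roots. For $r\in S$, let $\sigma_r:V\to V$ change only the coefficient of $\alpha_r$, by the rule
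\begin{equation}\label{sigma}
[\sigma_r x:r]=-[x:r]-\sum_{t\ne r}\br{\alpha_r,\alpha_t}\,[x:t]_+.
\end{equation}
This is an involution, and it is linear on each orthant. It fixes $-\alpha_t$ for $t\neq r$ and agrees with the reflection $r$ on all other almost positive roots. Thus it extends the usual involution $\sigma_r$ of $\Pge$, in the manner of \cite{FZ}.

The \emph{$c$-compatibility} relations are the symmetric relations on pairs of distinct almost positive roots with the following two properties \cite{MRZ,sortable}. (See also Remark~\ref{exists}.)
\begin{enumerate}
\item[(C1)] For $r\in S$, the roots $-\alpha_r$ and $\beta$ are $c$-compatible if and only if $[\beta:r]=0$.
\item[(C2)] The roots $\alpha$ and $\beta$ are $c$-compatible if and only if $\sigma_s\alpha$ and $\sigma_s\beta$ are $scs$-compatible.
\end{enumerate}
A set is \emph{$c$-compatible} if its elements are pairwise $c$-compatible, and a \emph{$c$-cluster} is a maximal such set. The \emph{$c$-cluster fan} consists of the cones spanned by $c$-compatible sets. By (C1), \emph{every $c$-compatible set lies in an orthant}.

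Let $v$ be $c$-sortable, with $c$-sorting word $a_1\cdots a_k$. The set $\cl_c(v)$ has one root for each $r\in S$. This is the positive root $a_1\cdots a_{j-1}\alpha_r$ if $a_j$ is the last occurrence of $r$, and it is $-\alpha_r$ if $r$ does not occur. The following recursion is \cite[Lemma~8.5]{sortable}.

\begin{lemma}\label{cl}
For $c$-sortable $v$,
\[
\cl_c(v)=\begin{cases}
\sigma_s\cl_{scs}(sv)&\text{if }s\le v,\\
\{-\alpha_s\}\cup\cl_{sc}(v)&\text{if }s\not\le v.
\end{cases}
\]
Consequently $|\cl_c(v)|=n$, and $\cl_c$ is injective.
\end{lemma}

\begin{proof}
The second case is immediate from Lemma~\ref{sort}(ii). In the first case $a_1=s$, and $a_2\cdots a_k$ is the $scs$-sorting word of $sv$. If $r$ occurs in $a_2\cdots a_k$, then its root in $\cl_{scs}(sv)$ is positive, and applying $s$ gives its root in $\cl_c(v)$. If $r$ does not occur there, then its root in $\cl_{scs}(sv)$ is $-\alpha_r$. The map $\sigma_s$ fixes this root if $r\ne s$ and sends it to $\alpha_s$ if $r=s$, as required.

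Since $-\alpha_s\in\cl_c(v)$ exactly when $s\not\le v$, the set $\cl_c(v)$ determines which case holds. Both consequences now follow by induction.
\end{proof}

The next two lemmas are standard. We take the first argument from \cite[Section~8]{fans} and adapt the second from \cite[Theorem~3.11]{FZ}. Subscripts on the letters $s_i$ are read modulo $n$.

\begin{lemma}\label{orbit}
For each $\alpha\in\Pge$ there is a $k\ge0$ such that $\sigma_{s_k}\cdots\sigma_{s_1}\alpha$ is a negative simple root.
\end{lemma}

\begin{proof}
Otherwise all of these roots are positive, each $\sigma_{s_i}$ acts as $s_i$, and $c^{-m}\alpha$ is positive for all $m\geq 0$. The sum of the $c$-orbit of $\alpha$ is then a nonzero vector fixed by $c$. But a Coxeter element fixes no nonzero vector \cite[Section~3.16]{Humphreys}.
\end{proof}

A \emph{$c$-expansion} of $x\in V$ is an expression $x=\sum_{\alpha\in\Pge}m_\alpha\alpha$ with nonnegative coefficients and $c$-compatible support.

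\begin{lemma}\label{unique}
A vector has at most one $c$-expansion.
\end{lemma}

\begin{proof}
By (C1), the coefficient of $-\alpha_r$ in any $c$-expansion of $x$ is $[-x:r]_+$. The support lies in an orthant, so by (C2), applying $\sigma_s$ term by term gives an $scs$-expansion of $\sigma_sx$. Given $\alpha$, choose $k$ with $\sigma_{s_k}\cdots\sigma_{s_1}\alpha=-\alpha_r$ for some $r$. After $k$ such steps we find that $m_\alpha=[-\sigma_{s_k}\cdots\sigma_{s_1}x:r]_+$, which is determined by $x$.
\end{proof}

\section{A piecewise linear map}\label{nu sec}

We now come to the change of coordinates. Define $\nu_c:V\to V$ by
\begin{equation}\label{nu}
\br{\nu_c(x),\alpha_{s_i}}=-[x:s_i]-\sum_{j<i}\br{\alpha_{s_i},\alpha_{s_j}}\,[x:s_j]_+
\qquad(1\le i\le n).
\end{equation}
These equations can be solved continuously for $[x:s_1],[x:s_2],\dots$ in turn, so \emph{$\nu_c$ is a homeomorphism}. On each orthant it agrees with an invertible linear map. Note that $\nu_c(-\alpha_r)=\omega_r$.

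The following lemma is the only computation that we need. Part (iii) extends the invariance of the Euler form \cite[Lemma~3.3]{infinite}.

\begin{lemma}\label{key}
Let $x\in V$.
\begin{enumerate}
\item[(i)] $\br{\nu_c(x),\alpha_s}=-[x:s]$.
\item[(ii)] If $[x:s]\le0$, then $P_s\,\nu_c(x)=\nu_{sc}\bigl(x-[x:s]\alpha_s\bigr)$.
\item[(iii)] If $[x:s]\ge0$, then $s\,\nu_c(x)=\nu_{scs}(\sigma_sx)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the case $i=1$ of \eqref{nu}. If $[x:s]\le0$, then the terms with $j=1$ vanish, and the equations with $i>1$ become those defining $\nu_{sc}$. This is (ii).

For (iii), pair both sides with each simple root. Since $s$ is the last letter of $scs$, equations \eqref{nu} and \eqref{sigma} give
\[
\br{\nu_{scs}(\sigma_sx),\alpha_s}=-[\sigma_sx:s]-\sum_{t\ne s}\br{\alpha_s,\alpha_t}[x:t]_+=[x:s],
\]
and this equals $\br{s\nu_c(x),\alpha_s}$ by (i). For $i>1$, part (i) gives
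\[
\br{s\nu_c(x),\alpha_{s_i}}=\br{\nu_c(x),\alpha_{s_i}}+\br{\alpha_{s_i},\alpha_s}[x:s].
\]
Because $[x:s]\ge0$, the added term cancels the term $j=1$ of \eqref{nu}. What remains is $\br{\nu_{scs}(\sigma_sx),\alpha_{s_i}}$.
\end{proof}

We also need to know that compatibility can be tested inside $W_{\br s}$. This known fact follows from a criterion which is the degree zero case of the formula for compatibility degrees in \cite{affine}.

\begin{lemma}\label{compat}
Distinct roots $\alpha,\beta\in\Pge$ are $c$-compatible if and only if
\begin{equation}\label{ineq}
\br{\nu_c(\alpha),\beta^+}\le0\qquad\text{and}\qquad\br{\nu_c(\beta),\alpha^+}\le0.
\end{equation}
In particular, almost positive roots of $W_{\br s}$ are $c$-compatible if and only if they are $sc$-compatible.
\end{lemma}

\begin{proof}
If $\alpha=-\alpha_r$, then $\nu_c(\alpha)=\omega_r$ and $\alpha^+=0$. So \eqref{ineq} says that $[\beta:r]\le0$, which agrees with (C1) because $\beta\ne-\alpha_r$. The same holds with $\alpha$ and $\beta$ exchanged.

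Suppose that both roots are positive, and replace $(\alpha,\beta,c)$ by $(\sigma_s\alpha,\sigma_s\beta,scs)$. By (C2), this does not affect compatibility. Nor does it affect the first inequality in \eqref{ineq}. Indeed, if $\beta\ne\alpha_s$, then $(\sigma_s\beta)^+=s\beta$, and the inner product is unchanged by Lemma~\ref{key}(iii). If $\beta=\alpha_s$, then the inequality holds before the replacement by Lemma~\ref{key}(i), and it holds afterwards because $(\sigma_s\beta)^+=0$. By symmetry the second inequality is unaffected too. By Lemma~\ref{orbit}, finitely many replacements bring us to the case of a negative root.

Finally, for $\alpha,\beta\in V_{\br s}$, Lemma~\ref{key}(ii) gives $\br{\nu_c(\alpha),\beta^+}=\br{\nu_{sc}(\alpha),\beta^+}$.
\end{proof}

\begin{remark}\label{exists}
Even the existence of relations satisfying (C1) and (C2) need not be quoted, because \eqref{ineq} can serve as their definition. The proof above checks (C1), and it checks (C2) for two positive roots. For a pair containing $-\alpha_r$ with $r\ne s$, property (C2) follows from (C1). For the pair $-\alpha_s,\beta$ with $\beta$ positive, we have $\nu_{scs}(\alpha_s)=-\omega_s$ and $\br{\nu_{scs}(\sigma_s\beta),\alpha_s}=[\beta:s]$. So both sides of (C2) say that $[\beta:s]=0$.
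\end{remark}

\section{Proof of the combinatorial isomorphism}\label{proof sec}

In this section we compare the two recursions and deduce Theorem~\ref{main}.

\begin{proposition}\label{chamber}
Let $w\in W$ and $v=\pidown^c(w)$. Then $\cl_c(v)$ is $c$-compatible, and
\[
\nu_c^{-1}(wD)\subseteq\Cone(\cl_c(v)).
\]
\end{proposition}

\begin{proof}
Use induction, and let $x$ satisfy $\nu_c(x)\in wD$.

\textbf{Case 1:} $s\not\le w$. Here $v=\pidown^{sc}(w_{\br s})$ and $\cl_c(v)=\{-\alpha_s\}\cup\cl_{sc}(v)$. This set is $c$-compatible by induction, Lemma~\ref{compat} and (C1). Lemma~\ref{key}(i) gives $[x:s]\le0$. Put $x'=x-[x:s]\alpha_s$. By Lemma~\ref{key}(ii) and \eqref{proj},
\[
\nu_{sc}(x')=P_s\,\nu_c(x)\in w_{\br s}D_{\br s}.
\]
By induction $x'\in\Cone(\cl_{sc}(v))$. Since $x-x'$ is a nonnegative multiple of $-\alpha_s$, we have $x\in\Cone(\cl_c(v))$.

\textbf{Case 2:} $s\le w$. Here $sv=\pidown^{scs}(sw)$, and $s\le v$ by Lemma~\ref{pi}, so $\cl_c(v)=\sigma_s\cl_{scs}(sv)$. This set is $c$-compatible by induction and (C2). Lemma~\ref{key}(i) gives $[x:s]\ge0$, so by Lemma~\ref{key}(iii),
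\[
\nu_{scs}(\sigma_sx)=s\,\nu_c(x)\in swD.
\]
By induction $\sigma_sx\in\Cone(\cl_{scs}(sv))$. This cone lies in an orthant, so the involution $\sigma_s$ is linear on it. Hence $x\in\Cone(\cl_c(v))$.
\end{proof}

Theorem~\ref{main} is contained in the following statement.

\begin{theorem}\label{detailed}
The map $\cl_c$ is a bijection from $c$-sortable elements to $c$-clusters, and the $c$-cluster fan is a complete simplicial fan. The homeomorphism $\nu_c$ is linear on each cone of this fan, and for every $c$-sortable $v$,
\[
K_c(v)=\nu_c\bigl(\Cone(\cl_c(v))\bigr).
\]
\end{theorem}

\begin{proof}
Write $C(v)=\Cone(\cl_c(v))$. Each $c$-sortable $v$ equals $\pidown^c(v)$, so Proposition~\ref{chamber} shows that $\cl_c(v)$ is $c$-compatible and that $K_c(v)\subseteq\nu_c(C(v))$. The sets $K_c(v)$ cover $V$, and therefore so do the cones $C(v)$.

If $F$ is $c$-compatible, then $\sum_{\alpha\in F}\alpha$ lies in some $C(v)$, and Lemma~\ref{unique} forces $F\subseteq\cl_c(v)$. By Lemma~\ref{cl}, the sets $\cl_c(v)$ are distinct and have the same size. So they are exactly the $c$-clusters, each occurring once. Lemma~\ref{unique} also shows that $c$-compatible sets are linearly independent, and that $\Cone(F)\cap\Cone(G)=\Cone(F\cap G)$ for any two of them. Thus the $c$-cluster fan is a complete simplicial fan.

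Each $C(v)$ lies in an orthant, where $\nu_c$ is linear. Since $\nu_c$ is a homeomorphism, the cones $\nu_c(C(v))$ are also the maximal cones of a complete simplicial fan. An interior point of $\nu_c(C(v))$ lies in no other maximal cone. Hence it lies in no $K_c(u)$ with $u\ne v$, and so it lies in $K_c(v)$. As $K_c(v)$ is closed, $K_c(v)=\nu_c(C(v))$.
\end{proof}

\begin{example}
Let $W$ be of type $A_2$ and let $c=s_1s_2$. Writing $\alpha_i$ and $\omega_i$ for $\alpha_{s_i}$ and $\omega_{s_i}$, we have $\nu_c(a\alpha_1+b\alpha_2)=-a\,\omega_1+(\max(a,0)-b)\,\omega_2$. The five maximal cones are as follows.
\[
\begin{array}{c|c|c|c}
v&\cl_c(v)&\nu_c(\cl_c(v))&K_c(v)\\ \hline
1&-\alpha_1,\ -\alpha_2&\omega_1,\ \omega_2&D\\
s_1&\alpha_1,\ -\alpha_2&\omega_2-\omega_1,\ \omega_2&s_1D\\
s_1s_2&\alpha_1,\ \alpha_1+\alpha_2&\omega_2-\omega_1,\ -\omega_1&s_1s_2D\\
s_1s_2s_1&\alpha_2,\ \alpha_1+\alpha_2&-\omega_2,\ -\omega_1&s_1s_2s_1D\\
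s_2&-\alpha_1,\ \alpha_2&\omega_1,\ -\omega_2&s_2D\cup s_2s_1D
\end{array}
\]
\end{example}

\section{Bipartite Coxeter elements}\label{bip sec}

We close by recovering the linear isomorphism of \cite[Theorem~9.1]{fans}. Suppose that $S$ is the disjoint union of sets $S_+$ and $S_-$, each consisting of pairwise commuting generators. Let $c_\pm$ be the product of $S_\pm$, and let $L$ be the linear map with $L\alpha_r=\mp\omega_r$ for $r\in S_\pm$.

\begin{corollary}
For $c=c_+c_-$, the map $L$ carries the $c$-cluster fan onto $\F_c$.
\end{corollary}

\begin{proof}
Let $\tau_-$ be the involution $\prod_{r\in S_-}\sigma_r$. Comparing \eqref{nu} with \eqref{sigma} shows that $\br{\nu_c(x),\alpha_r}=\mp[\tau_-x:r]$ for $r\in S_\pm$. Thus $L=\nu_c\circ\tau_-$. By (C2), the map $\tau_-$ carries the cluster fan of $c^{-1}=c_-c_+$ onto that of $c$. These two fans are equal by (C1) and Lemma~\ref{compat}, because \eqref{nu} gives $\br{\nu_{c^{-1}}(\alpha),\beta}=\br{\nu_c(\beta),\alpha}$ for positive roots $\alpha$ and $\beta$. Now apply Theorem~\ref{detailed}.
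\end{proof}

\end{document}
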